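\documentclass[leqno,a4paper,10pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\title{A bi-orderable Rips construction with two-generated kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable group $Q$ is the quotient of a residually torsion-free nilpotent, hence bi-orderable, small cancellation group $G$ by a normal subgroup $N$ with two generators. The group $G$ is finitely generated, or finitely presented, whenever $Q$ is, and it is the full automorphism group of $N$. This strengthens Steenbock's left-orderable Rips construction. It follows that every countable group is the outer automorphism group of a two-generated group that is bi-orderable and residually finite, which answers questions of Steenbock and of Bumagin and Wise.
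\end{abstract}

\maketitle

\section{Introduction}

A group is bi-orderable if it has a total order that is preserved by multiplication on either side. It is residually torsion-free nilpotent if each non-trivial element survives in some torsion-free nilpotent quotient. Residually torsion-free nilpotent groups are bi-orderable, bi-orderable groups are locally indicable, and locally indicable groups are left-orderable; see \cite{CR}. A finitely presented small cancellation group has a finite index subgroup with all these properties, as it virtually embeds in a right-angled Artin group \cite{Wise04,HW,Agol}. The group itself need not be left-orderable, even if it is torsion-free \cite[Example 3.3]{Ste}.

Rips \cite{Rips} wrote every finitely presented group as the quotient of a small cancellation group by a two-generated normal subgroup. Here one cannot simply pass to a subgroup of finite index, since this changes both the quotient and the number of generators of the kernel. In this paper we show that no such passage is needed: with a suitable choice of Rips' words, the small cancellation group itself has all of the above properties, see Section \ref{SI:rips}. The same choice determines the automorphisms of the kernel, see Section \ref{SI:out}, and a variant gives groups that are left-orderable but not locally indicable, see Section \ref{SI:nli}.

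\subsection{Subgroups of bi-orderable small cancellation groups}\label{SI:rips}
By a $C'(\lambda)$-group we mean a group with a countable presentation that satisfies the condition $C'(\lambda)$ of \cite[Section V.2]{LS}. Steenbock \cite[Theorem 1.1 and Remark 1.4]{Ste} proved that every $n$-generated group is the quotient of a left-orderable $C'(1/6)$-group with $2n+10$ generators by a normal subgroup with $n+10$ generators. Our main result is the following.

\begin{thm}\label{T:main}
Let $Q$ be a countable group and let $0<\lambda\leqslant 1/6$. There is a short exact sequence
$$1\to N\to G\to Q\to 1$$
with the following properties.
\begin{enumerate}
\item $G$ is a $C'(\lambda)$-group.
\item $G$ is residually torsion-free nilpotent. In particular, $G$ is bi-orderable.
\item $N$ is generated by two elements.
\item The conjugation map $G\to\Aut(N)$ is an isomorphism. In particular, $\Out(N)\cong Q$.
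\end{enumerate}
If $Q$ has $n$ generators, then $G$ has $n+2$ generators. If $Q$ has a finite presentation with $n$ generators and $m$ relators, then $G$ has a $C'(\lambda)$-presentation with $n+2$ generators and $4n+m+1$ relators, and so is hyperbolic.
\end{thm}

\begin{rem}
Two special cases of (2) were known, without (3). If $Q$ is finitely presented and has no non-trivial finite quotient, a finite index subgroup of a Rips group still maps onto $Q$, and it can be chosen residually torsion-free nilpotent \cite[Section 3]{Bridson}. Antol\'in and Minasyan \cite[Proposition 7.2]{AM} wrote every finitely generated recursively presented group as the quotient of a subgroup of a right-angled Artin group by a finitely generated kernel, but that subgroup need not be hyperbolic or a small cancellation group.
\end{rem}

\begin{rem}
The number two in (3) is optimal, and (2) cannot be improved to an embedding in a right-angled Artin group while keeping (3). Indeed, let $G$ be torsion-free hyperbolic with $G/N\cong\Z^2$. Then $N$ is non-trivial and $G$ is not cyclic, so $N$ is not abelian. Nor is $N$ free of rank two. Otherwise $G$ would preserve the $N$-conjugacy class of the commutator of a basis up to inversion, and the centraliser of this commutator, which is cyclic, would map onto a subgroup of index at most two in $\Z^2$. But two-generated subgroups of right-angled Artin groups are free or abelian \cite{Baudisch}.
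\end{rem}

As in \cite{Wise03,Ste}, our group $G$ is an HNN-extension of a free group. Unlike \cite{Ste}, we do not compare orders on the associated subgroups. Instead we delete the generators of $Q$ from the relators of $G$. This maps $G$ onto a two-generated group, and the kernel of this map is free. The main tool, Theorem \ref{T:insertion}, lifts residual torsion-free nilpotence along such a map. It remains to find two-generated residually torsion-free nilpotent groups with many independent relators, which we do in Section \ref{S:base}.

\subsection{Outer automorphism groups}\label{SI:out}
Bumagin and Wise \cite{BW} realised every countable group $Q$ as the outer automorphism group of a finitely generated group; see also \cite{Minasyan}. They asked whether this group can be taken residually finite \cite[Problem 1]{BW}, and proved that it can if $Q$ is finitely presented. Logan gave a positive answer if $Q$ is finitely generated and residually finite \cite[Corollary D]{Logan19}, and realised $Q$ or $Q\times\Z/2\Z$ if $Q$ is finitely generated and recursively presented \cite[Theorem A]{Logan15}. The existence of a left-orderable version of \cite{BW} is left open in \cite[Remark 1.5]{Ste}.

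A finitely generated torsion-free nilpotent group is residually a finite $p$-group for every prime $p$ \cite{Gruenberg}. So Theorem \ref{T:main} answers both questions.

\begin{cor}
Every countable group is the outer automorphism group of a two-generated group that is bi-orderable and, for every prime $p$, residually a finite $p$-group.
\end{cor}

\subsection{Groups that are not locally indicable}\label{SI:nli}
In \cite[Proposition 1.7]{Ste} the kernel is arranged to be left-orderable but not locally indicable. Two generators suffice for this as well.

\begin{prop}\label{P:nli}
Every finitely generated group $Q$ is the quotient of a finitely generated left-orderable $C'(1/6)$-group $G$ by a two-generated normal subgroup that is not locally indicable. If $Q$ is finitely presented, so is $G$.
\end{prop}

\section{Residually nilpotent groups}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The lower central series of $G$ is $\gamma_1G\geq\gamma_2G\geq\cdots$, and $F(S)$ is the free group on $S$.

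\subsection{Power series}
Let $S=\{s_1,s_2,\ldots\}$ be a finite or countable alphabet. Let $\A(S)$ be the algebra of all formal $\Q$-linear sums of monomials in non-commuting variables $\mathbf s$, $s\in S$. We give it the product topology, with $\Q$ discrete. Thus a family of series tends to $0$ if each monomial occurs in only finitely many of its members; this holds for every finite family. Let $\mathfrak m_k$ be the ideal of the series that contain no monomial of length at most $k$ in $\mathbf s_1,\ldots,\mathbf s_k$. These ideals have finite codimension and form a basis of neighbourhoods of $0$.

We use two classical results. By a theorem of Magnus \cite[Chapter 5]{MKS}, the map $s\mapsto 1+\mathbf s$ embeds $F=F(S)$ in the units of $\A(S)$, and if $w\in\gamma_dF\smallsetminus\gamma_{d+1}F$, then the lowest degree occurring in $w-1$ is $d$. We identify $F$ with its image. By a theorem of Jennings \cite{Jennings}, if $B$ is a finitely generated torsion-free nilpotent group, then the powers of the augmentation ideal of $\Q B$ intersect trivially. The same then holds if $B$ is finitely generated and residually torsion-free nilpotent.

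\begin{lem}\label{L:survive}
Let $G=\langle S\mid r_j\ (j\in J)\rangle$ and let $\I$ be the closed ideal of $\A(S)$ generated by the series $r_j-1$. If $w\in F(S)$ and $w-1\notin\I$, then $w$ survives in a torsion-free nilpotent quotient of $G$.
\end{lem}
\begin{proof}
As $\I$ is closed, $w-1\notin\I+\mathfrak m_k$ for some $k$. The image of $F(S)$ in the finite dimensional $\Q$-algebra $\A(S)/(\I+\mathfrak m_k)$ is a quotient of $G$. It is a unipotent group, hence torsion-free and nilpotent.
\end{proof}

\begin{lem}\label{L:converge}
Every normal subgroup $R$ of $F(S)$ has a generating set that tends to $1$.
\end{lem}
\begin{proof}
Let $R_k=R\cap(1+\mathfrak m_k)$, so that $R_0=R$. The image of $F(S)$ in $\A(S)/\mathfrak m_{k+1}$ is finitely generated and nilpotent. Hence there is a finite set $T_k\subseteq R_k$ that generates $R_k/R_{k+1}$. Enumerate $R$ as $w_0,w_1,\ldots$, and write $w_k=w_k'w_k''$ with $w_k'\in\langle T_0,\ldots,T_{k-1}\rangle$ and $w_k''\in R_k$. The union of the sets $T_k\cup\{w_k''\}$ generates $R$, and each $R_k$ contains all but finitely many of its elements.
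\end{proof}

\subsection{Overlap-free presentations}
An order on the monomials is \emph{admissible} if it is a well-order and $u<v$ implies $wuw'<wvw'$. The empty monomial is then the least one. For example, give the letters positive integer weights and a well-order, and compare monomials first by total weight and then lexicographically. We call this a \emph{weighted order}.

A family of distinct non-empty monomials $m_j$ is \emph{overlap-free} if, in any monomial, two different occurrences of members of the family are disjoint. A monomial is \emph{reducible} if it contains some $m_j$. These are the combinatorially free families of Anick \cite{Anick}. The next lemma is a form, for power series, of the simplest case of the diamond lemma \cite{Bergman}.

Fix an admissible order. Let $(f_j)$ be a family in $\A(S)$ that tends to $0$, and suppose that the least monomials $m_j$ of the $f_j$ are overlap-free. We rescale $f_j$ so that $m_j$ has coefficient $1$. In a monomial $w$, display all occurrences of the $m_j$, say $w=u_0m_{j_1}u_1\cdots m_{j_s}u_s$, and put
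$$\Phi(w)=u_0f_{j_1}u_1\cdots f_{j_s}u_s.$$

\begin{lem}\label{L:diamond}
The closed ideal $\I$ generated by the $f_j$ consists of the sums $\sum c_w\Phi(w)$, where $w$ ranges over the reducible monomials. The least monomial of such a sum is the least $w$ with $c_w\neq0$. In particular, the least monomial of a non-zero element of $\I$ is reducible.
\end{lem}
\begin{proof}
The series $\Phi(w)$ equals $w$ plus larger monomials. A given monomial $v$ occurs in only finitely many $\Phi(w)$, since the $f_j$ have no constant term, $v$ has finitely many factorisations into non-empty subwords, and each subword occurs in finitely many $f_j$. So $\Phi$ extends to a continuous linear map of $\A(S)$. It is the transpose of a linear map on polynomials that sends each monomial $v$ to $v$ plus finitely many smaller monomials. As the order is a well-order, this map is bijective. Therefore $\Phi$ is a linear homeomorphism, and it preserves least monomials.

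Let $\mathcal M$ be the space of series supported on reducible monomials. Then $\Phi(\mathcal M)$ is closed and contained in $\I$. Since the family is overlap-free,
$$\Phi(w)\,f_j\,\Phi(w')=\Phi(wm_jw')\in\Phi(\mathcal M)$$
for all monomials $w,w'$. The series $\Phi(w)$ span a dense subspace, so $\I\subseteq\Phi(\mathcal M)$.
\end{proof}

A presentation $\langle S\mid r_j\ (j\in J)\rangle$ is \emph{overlap-free} if $S$ is finite and, for some weighted order, the least monomials of the series $r_j-1$ are overlap-free. To find these monomials we use that, for group elements $g$ and $h$,
\begin{equation}\label{E:commutator}
[g,h]-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big).
\end{equation}
So if $g-1$ and $h-1$ have least monomials $m$ and $m'$, and $mm'\neq m'm$, then the least monomial of $[g,h]-1$ is the smaller of $mm'$ and $m'm$.

\subsection{Inserting new letters}
Conditions of this type are used in \cite{Anick,Labute} to compute the graded algebras associated with a presentation. Such a computation alone does not show that the group is residually nilpotent. The following theorem gives a way to do so.

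\begin{thm}\label{T:insertion}
Let $B=\langle S\mid \bar r_j\ (j\in J)\rangle$ be an overlap-free presentation of a residually torsion-free nilpotent group. Let $Z$ be a countable alphabet disjoint from $S$. Let $(r_j)_{j\in J}$ be a family in $F(S\sqcup Z)$ that tends to $1$, such that deleting the letters of $Z$ turns $r_j$ into $\bar r_j$. Put
$$G=\langle S\sqcup Z\mid r_j\ (j\in J)\rangle.$$
If the kernel $K$ of the induced map $G\to B$ is residually nilpotent, then $G$ is residually torsion-free nilpotent.
\end{thm}

\begin{proof}
Let $\I$ and $\bar\I$ be the closed ideals of $\A(S\sqcup Z)$ generated by the series $r_j-1$ and by the series $\bar r_j-1$, respectively. The \emph{$Z$-degree} of a monomial is the number of its letters that come from $Z$. We compare monomials first by $Z$-degree, and then by a weighted order that extends the given one. This order is admissible. The component of $Z$-degree $0$ of $r_j-1$ is $\bar r_j-1$, so these two series have the same least monomial. Thus Lemma \ref{L:diamond} applies to both families. We denote the corresponding maps by $\Phi$ and $\bar\Phi$.

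\emph{Step 1: the component of lowest $Z$-degree of a non-zero element of $\I$ lies in $\bar\I$.}
Write the element as $\sum c_w\Phi(w)$, and let $d$ be the least $Z$-degree of a monomial $w$ with $c_w\neq0$. Each $\Phi(w)$ equals $\bar\Phi(w)$ plus terms of larger $Z$-degree than $w$. So the lowest component is the sum of the $c_w\bar\Phi(w)$ over the $w$ of $Z$-degree $d$. This is a non-zero element of $\bar\I$.

\emph{Step 2: expanding an element of $K$.}
Elements outside $K$ survive in $B$, hence in a torsion-free nilpotent quotient. So let $1\neq g\in K$, and let $d$ be such that $g\in\gamma_dK\smallsetminus\gamma_{d+1}K$. Let $\widetilde K$ be the normal closure of $Z$ in $F(S\sqcup Z)$; it maps onto $K$. Choose a set $\mathcal T\subseteq F(S)$ that maps bijectively onto $B$. Let $E$ be the free group on $\mathcal T\times Z$, and map it to $\widetilde K$ by $(\tau,z)\mapsto\tau z\tau^{-1}$.

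The group $K$ is generated by the $G$-conjugates of $Z$, and $G=K\mathcal T$. So $E$ maps onto $K/\gamma_2K$, and therefore $\gamma_dE$ maps onto $\gamma_dK/\gamma_{d+1}K$. Hence $g$ is represented by a product $w=\ell\mu$, where $\ell$ is the image of an element of $\gamma_dE\smallsetminus\gamma_{d+1}E$ and $\mu\in\gamma_{d+1}\widetilde K$.

By \eqref{E:commutator}, every monomial of $\mu-1$ has $Z$-degree greater than $d$. The series $\tau z\tau^{-1}-1=\tau\mathbf z\tau^{-1}$ is homogeneous of $Z$-degree $1$. By Magnus' theorem for $E$, we get that $w-1$ equals
$$h=\sum c(\tau_1,z_1,\ldots,\tau_d,z_d)\;\tau_1\mathbf z_1\tau_1^{-1}\;\tau_2\mathbf z_2\tau_2^{-1}\cdots\tau_d\mathbf z_d\tau_d^{-1}$$
plus terms of $Z$-degree greater than $d$. This is a finite sum, and its coefficients are not all zero.

\emph{Step 3: $h\notin\bar\I$.}
Fix a sequence $z_1,\ldots,z_d$ that occurs with a non-zero coefficient, and consider
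$$\eta=\sum_{\tau_1,\ldots,\tau_d}c(\tau_1,z_1,\ldots,\tau_d,z_d)\;\tau_1\otimes\tau_1^{-1}\tau_2\otimes\cdots\otimes\tau_{d-1}^{-1}\tau_d\otimes\tau_d^{-1}\in(\Q B)^{\otimes(d+1)}.$$
Different tuples $(\tau_1,\ldots,\tau_d)$ give different elements of $B^{d+1}$, so $\eta\neq0$. By Jennings' theorem, the finitely many elements of $B$ involved in $\eta$ are linearly independent in the quotient $\Lambda$ of $\Q B$ by a large power of the augmentation ideal. So $\eta$ has non-zero image in $\Lambda^{\otimes(d+1)}$.

Let $\pi\colon\A(S)\to\Lambda$ be the continuous homomorphism with $\pi(\mathbf s)=s-1$. Define a linear map $\A(S\sqcup Z)\to\Lambda^{\otimes(d+1)}$ by
$$u_0\mathbf z_1u_1\cdots\mathbf z_du_d\mapsto\pi(u_0)\otimes\cdots\otimes\pi(u_d)$$
for monomials $u_i$ in $S$, and by sending all other monomials to $0$. Only finitely many monomials have non-zero image, so this map is well defined and continuous. It vanishes on $\bar\I$ because $\pi(\bar r_j-1)=0$, and it sends $h$ to the image of $\eta$. Thus $h\notin\bar\I$.

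By Step 1, $w-1\notin\I$. Lemma \ref{L:survive} finishes the proof.
\end{proof}

We check the hypothesis on $K$ with the following standard fact. It is the structure theorem of Bass--Serre theory \cite[Section I.5.4]{Serre} for an action with trivial edge stabilisers.

\begin{lem}\label{L:free}
Let $G$ be an HNN-extension of $H$, and let $K$ be a normal subgroup of $G$ that meets one of the associated subgroups trivially. Then $K$ is a free product of a free group and of conjugates of $K\cap H$. In particular, if $H$ is free, then $K$ is free.
\end{lem}

\section{Two-generated groups with many relators}\label{S:base}

In $V=F(a,y)$ we put $a_0=a$ and $a_{i+1}=[a_i,y]$, so that $a_i^y=a_ia_{i+1}$. For each $k$, the elements $a_0,\ldots,a_k$ generate the free group $\langle a,a^y,\ldots,a^{y^k}\rangle$ of rank $k+1$. Hence the $a_i$ freely generate a subgroup of $V$. The automorphism $\alpha$ of $V$ with $\alpha(a)=ya$ and $\alpha(y)=y$ fixes $a_1$, and so it fixes $a_i$ for all $i\geqslant1$.

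For a set $I$ of positive integers, let
\begin{equation}\label{E:base}
B_I=\langle a,y,t\mid t^{-1}ata^{-1}y^{-1},\ [a_i,t]\ (i\in I)\rangle.
\end{equation}
This is the HNN-extension of $V$ in which $t$ acts as $\alpha$ on $C_I=\langle a_i : i\in I\cup\{0\}\rangle$. It is generated by $a$ and $t$, as $y=t^{-1}ata^{-1}$.

\begin{prop}\label{P:base}
The presentation \eqref{E:base} is overlap-free. The group $B_I$ is residually torsion-free nilpotent for every finite set $I$, and for some infinite set $I$ that contains $1$.
\end{prop}

For the proof we use auxiliary groups with a very simple normal form. For $k\geqslant1$, let $D_k$ be the group with generators $a_0,\ldots,a_k,y,t$ and relators
$$[a_i,y]a_{i+1}^{-1}\ \ (0\leqslant i<k),\qquad [a_k,y],\qquad t^{-1}a_0ta_0^{-1}y^{-1},\qquad [a_i,t]\ \ (1\leqslant i\leqslant k).$$
The relators without $t$ define one of the hydra groups of \cite{DR}, which are residually torsion-free nilpotent by \cite{BM}. We do not need this fact.

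\begin{lem}\label{L:D}
This presentation of $D_k$ is overlap-free, $D_k$ is residually torsion-free nilpotent, and $a_0,\ldots,a_k$ freely generate a subgroup of $D_k$.
\end{lem}
\begin{proof}
Give $t$, $y$ and $a_i$ the weights $1$, $3$ and $4i+1$, and let $a_0<\cdots<a_k<y<t$. By \eqref{E:commutator}, the least monomials of the relators are $\mathbf a_i\mathbf y$ and $\mathbf a_i\mathbf t$ for $0\leqslant i\leqslant k$. They are overlap-free.

In $D_k$, let $U=\langle y,t\rangle$, $A=\langle a_0,\ldots,a_k\rangle$ and $A'=A^t=\langle ya_0,a_1,\ldots,a_k\rangle$. The relations give $A^y=A$. As $(ya_0)^y=(ya_0)a_1$, they also give $(A')^y=A'$. Therefore $\langle y\rangle A=\langle y,a_0,\ldots,a_k\rangle=\langle y\rangle A'$, and so $UA=UA'$. It follows that
$$UAy^{\pm1}=UA,\qquad UAt=UtA'=UA,\qquad UAt^{-1}=UA't^{-1}=Ut^{-1}A=UA.$$
Hence $D_k=UA$. In other words, each element of $D_k$ is represented by a word $uf$ with $u\in F(y,t)$ and $f\in F(a_0,\ldots,a_k)$.

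If $u$ or $f$ is non-trivial, then $uf-1$ is a non-zero series. In each of its monomials the letters $\mathbf y,\mathbf t$ precede the letters $\mathbf a_i$, so none of them is reducible. By Lemmas \ref{L:diamond} and \ref{L:survive}, $uf$ survives in a torsion-free nilpotent quotient of $D_k$. This proves both remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:base}]
Give $a$, $y$ and $t$ the weights $1$, $3$ and $1$, and let $a<y<t$. By \eqref{E:commutator} and induction, the least monomial of $a_i-1$ is $\mathbf a\mathbf y^i$. So the least monomials of the relators in \eqref{E:base} are $\mathbf a\mathbf y^i\mathbf t$ for $i\in I\cup\{0\}$. They are overlap-free.

Let $I\subseteq\{1,\ldots,k\}$. In the presentation of $D_k$, replace $[a_k,y]$ by $[a_k,y]z_0^{-1}$, and replace $[a_i,t]$ by $[a_i,t]z_i^{-1}$ for each $i\in\{1,\ldots,k\}\smallsetminus I$, where the $z_i$ are new letters. Eliminating these letters and $a_1,\ldots,a_k$ shows that the resulting group is $B_I$. By Lemma \ref{L:D}, the map $B_I\to D_k$ is injective on $C_I$. So its kernel is free by Lemma \ref{L:free}, and $B_I$ is residually torsion-free nilpotent by Theorem \ref{T:insertion}.

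To obtain an infinite set, enumerate $F(a,y,t)$ as $w_1,w_2,\ldots$ and put $i_1=1$. Suppose that $I_n=\{i_1,\ldots,i_n\}$ is defined. Choose a torsion-free nilpotent quotient $T_n$ of $B_{I_n}$ in which those of $w_1,\ldots,w_n$ that are non-trivial in $B_{I_n}$ survive. Choose $i_{n+1}$ larger than $i_n$ and than the nilpotency class of $T_n$. Let $I=\bigcup_n I_n$. Since $[a_i,t]\in\gamma_{i+2}F(a,y,t)$, each $T_n$ is a quotient of $B_I$. If $w_n$ is non-trivial in $B_I$, then it is non-trivial in $B_{I_n}$, hence in $T_n$.
\end{proof}

\section{Small cancellation groups}\label{S:sc}

\subsection{A family of small cancellation words}
Let $X$ be a countable alphabet that contains neither $a$ nor $t$. A word in $\{a,t\}\cup X$ is \emph{flat} if the exponent sum of $a$ is $0$ in the word and lies in $\{-1,0,1\}$ in each prefix. Products, inverses and free reductions of flat words are flat. A non-empty reduced flat word does not contain $a^{\pm3}$, and it has the form $a^{\varepsilon}wa^{\varepsilon'}$, where $|\varepsilon|,|\varepsilon'|\leqslant1$ and $w$ is a non-empty word that neither starts nor ends with $a^{\pm1}$.

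Let $J=\{1,2,\ldots\}$ be finite or infinite. For $j\in J$, let $u_j$ and $v_j$ be reduced flat words in which $t$ has exponent sum $0$, with $v_j$ non-empty. Fix an even integer $L\geqslant2000$ and integers $M_j$ with
$$M_j\geqslant\max\{5L+2,\ |u_j|+1,\ |v_j|+2\},\qquad M_{j+1}\geqslant M_j+5L.$$
For $1\leqslant l\leqslant L$, put $n_{j,l}=M_j+5l$. Let $g_{j,l}=a^{n_{j,l}}$ if $l$ is odd, and $g_{j,l}=(t^{-1}at)^{n_{j,l}}$ if $l$ is even. We let $R_j$ be the cyclic reduction of
\begin{equation}\label{E:R}
u_j\prod_{l=1}^{L}g_{j,l}\,v_j\,g_{j,l}^{-1},
\end{equation}
and we put $G=\langle a,t,X\mid R_j\ (j\in J)\rangle$.

Read cyclically, \eqref{E:R} consists of the powers $a^{n_{j,1}},a^{-n_{j,1}},\ldots,a^{n_{j,L}},a^{-n_{j,L}}$, separated by the words $v_j$, $t^{-1}$, $tv_jt^{-1}$, $t$ and $tu_j$. These separating words are flat and non-trivial. So reduction changes each of the exponents by at most $2$. We call the resulting $2L$ maximal powers of $a$ the \emph{blocks} of the cyclic word $R_j^{\pm1}$, and the words between them the \emph{gaps}. The two blocks that come from $a^{\pm n_{j,l}}$ have \emph{label} $(j,l)$. The following facts are immediate.
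\begin{enumerate}
\item[(a)] A block of $R_j^{\pm1}$ has length between $M_j+3$ and $2M_j$. A gap has length at most $M_j$ and does not contain $a^{\pm3}$. Hence $2LM_j\leqslant|R_j|\leqslant6LM_j$.
\item[(b)] The length of a block determines its label.
\item[(c)] Along $R_j$ the second entries of the labels are $1,1,2,2,\ldots,L,L$, and along $R_j^{-1}$ their order is reversed. So an ordered pair of different labels appears on consecutive blocks at no more than one place in all the cyclic words $R_j^{\pm1}$.
\item[(d)] For odd $l$, the gap between the labels $(j,l)$ and $(j,l+1)$ is a single letter $t^{\pm1}$.
\end{enumerate}
A block is \emph{complete} in a subword $w$ if $w$ contains the block and the letter on either side of it. A \emph{piece} is a word with two different occurrences in the cyclic words $R_j^{\pm1}$, $j\in J$.

\begin{lem}\label{L:sc}
A piece that occurs in $R_j^{\pm1}$ has length at most $11M_j$. Hence the words $R_j$ satisfy $C'(6/L)$, and none of them is a proper power.
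\end{lem}
\begin{proof}
If a subword has three complete blocks, then it has two consecutive complete blocks with different labels. By (a), (b) and (c), it occurs only once. So a piece has at most two complete blocks, and meets at most four blocks and three gaps. By (a), its length is at most $11M_j<(6/L)|R_j|$.
\end{proof}

\begin{lem}\label{L:greendlinger}
Every non-empty reduced word that is trivial in $G$ has a subword $w$ such that $ww'$ is a cyclic permutation of some $R_j^{\pm1}$, where $1\leqslant|w'|\leqslant108M_j$. All but at most $110$ blocks of this relator are complete in $w$.
\end{lem}
\begin{proof}
By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, there is such a subword with $|w'|<3(6/L)|R_j|\leqslant108M_j$. If $w'$ is empty, shorten $w$ by one letter. A block that is not complete in $w$ meets $w'$ or is adjacent to it. As blocks are longer than $M_j$, there are at most $110$ of these.
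\end{proof}

\subsection{Subgroups with two generators}
Let $\iota\colon F(a,t)\to G$ be the natural map. The exponent sums of $a$ and $t$ define a homomorphism $\chi\colon G\to\Z^2$. The next proof follows the method of Arzhantseva and Ol'shanskii \cite{AO}, which Kapovich and Schupp \cite{KS} used to obtain similar conclusions for generic relators.

\begin{prop}\label{P:nielsen}
Let $\theta\colon F(a,t)\to G$ be a non-injective homomorphism such that $\chi\theta$ is surjective. Then $\theta$ is conjugate in $G$ to $\iota\psi$ for some $\psi\in\Aut(F(a,t))$.
\end{prop}

\begin{proof}
Consider finite connected graphs $\Gamma$ whose oriented edges are labelled by $\{a,t\}\cup X$. Reading labels gives a homomorphism $\pi_1\Gamma\to G$. We say that $\Gamma$ \emph{carries} $\theta$ if this homomorphism is conjugate to $\theta$ after a suitable identification of $\pi_1\Gamma$ with $F(a,t)$. A wedge of two subdivided circles carries $\theta$. Let $\Gamma$ carry $\theta$ and have as few edges as possible. We must show that $\Gamma$ consists of an $a$-loop and a $t$-loop at a single vertex.

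By minimality, $\Gamma$ has no vertex of degree $1$. Moreover, $\Gamma$ is folded, that is, reduced paths have reduced labels. Indeed, a fold is either a homotopy equivalence, which contradicts minimality, or it lowers the rank to $1$, which is impossible as the image of $\theta$ is not cyclic. Since $\Gamma$ has rank $2$, it has at most two \emph{branch vertices}, of degree at least $3$, and they divide it into at most three \emph{arcs}.

As $\theta$ is not injective, some non-trivial reduced loop in $\Gamma$ has a label that is trivial in $G$. So a reduced path $p$ in $\Gamma$ reads a word $w$ as in Lemma \ref{L:greendlinger}. Write $M=M_j$. Cut $p$ into \emph{segments} at its passages through branch vertices.

\emph{Step 1: every segment has length at most $130M$.}
Suppose that a segment $s$ is longer. If another segment runs through the same arc, then both contain an end of this arc, so their common edges form an initial or a terminal part of $s$. The label of this part is a piece, and so has length at most $11M$. Remove $11M$ edges from each end of $s$. What remains is a path $s_0$ of length greater than $108M\geqslant|w'|$, whose edges are traversed by $p$ only once.

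Add to $\Gamma$ a new path $p'$ labelled $w'$ from the end of $p$ to its start, and attach a disc along $pp'$. As $ww'$ is trivial in $G$, the homomorphism to $G$ extends to the fundamental group of this complex. The complex collapses onto $\Gamma$ through $p'$, and onto another graph through $s_0$. The latter graph carries $\theta$ and has fewer edges than $\Gamma$, a contradiction.

As $|w|>130M$, there are at least two segments. So each segment starts or ends at a branch vertex, and $p$ visits at most $6\cdot130M=780M$ distinct edges.

\emph{Step 2: some $t$-edge has both endpoints on cycles of $a$-edges.}
As $\Gamma$ is folded, each component of the subgraph of $a$-edges is a cycle or an interval. Call a complete block of $w$ \emph{straight} if $p$ reads it in an interval. It is then read along an embedded path. A non-$a$-edge is attached at each endpoint of this path, so each endpoint is an end of the interval or a branch vertex.

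If the interval contains no branch vertex, then the block fills it. Such blocks with different labels have different lengths, so they fill different intervals, each with more than $M$ edges. By Step 1, they account for at most $780$ labels. At most two intervals contain a branch vertex. Each of them offers at most four endpoints, hence at most six lengths. They account for at most $12$ labels.

So at most $110+780+12<L/2$ of the labels $(j,l)$ belong to a block that is incomplete or straight. Hence there is an odd $l$ for which all blocks with label $(j,l)$ or $(j,l+1)$ are complete in $w$ and are read on cycles. The claim follows from (d).

\emph{Step 3: conclusion.}
The map $H_1(\Gamma)\to\Z^2$ induced by $\chi$ is onto, hence an isomorphism. An $a$-cycle of length $n$ is a primitive class in $H_1(\Gamma)$ with image $(n,0)$, so $n=1$. Two different $a$-cycles would be different classes with the same image. Thus there is exactly one $a$-cycle, and it is a loop. By Step 2, there is a $t$-loop at the same vertex. As $\Gamma$ has rank $2$ and no vertex of degree $1$, it has no other edges.
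\end{proof}

\section{Rips construction}

We now prove Theorem \ref{T:main} and Proposition \ref{P:nli}.

\subsection{The presentation}\label{S:presentation}
Let $Q=\langle X\mid\mathcal R\rangle$, where $X$ is countable and $\mathcal R$ tends to $1$. Such a set $\mathcal R$ exists by Lemma \ref{L:converge}, and any finite presentation qualifies. Let $(e_j)_{j\in J}$ be a list, starting with $e_1=1$, of the words
$$1,\qquad [a,x]\ \text{ and }\ [t,x]\quad(x\in X^{\pm1}),\qquad r\quad(r\in\mathcal R).$$
This family tends to $1$.

If $J$ is finite, let $I=\{1,\ldots,2|J|\}$. Otherwise let $I$ be the infinite set of Proposition \ref{P:base}. In both cases $B_I$ is residually torsion-free nilpotent. Write
$$I=\{p_1<q_1<p_2<q_2<\cdots\},\qquad\text{so that } p_1=1.$$
Substituting $y=t^{-1}ata^{-1}$, we view $a_i$ and $c_i=[a_i,t]$ as elements of $F(a,t)$. Then $B_I=\langle a,t\mid c_i\ (i\in I)\rangle$. The words $t$, $y$ and $a_1=a^{-1}y^{-1}ay$ are flat, and hence so is $c_i$ for each $i\geqslant1$. Since $a$ and $y$ do not commute, they generate a free group of rank two. So $a_i$ is a non-trivial commutator, it is not a power of $t$, and $c_i\neq1$.

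We apply Section \ref{S:sc} with $L\geqslant6/\lambda$ to the reduced forms of
$$u_j=c_{p_j}e_j,\qquad v_j=c_{q_j}.$$
This defines the group $G=\langle a,t,X\mid R_j\ (j\in J)\rangle$. We let $N=\langle a,t\rangle\leq G$.

\begin{prop}\label{P:quotient}
The group $G$ is a $C'(\lambda)$-group, $N$ is normal in $G$, and $G/N\cong Q$.
\end{prop}
\begin{proof}
The first claim is Lemma \ref{L:sc}. In \eqref{E:R}, all factors other than $e_j$ are words in $a$ and $t$. So $e_j\in N$ for all $j$. In particular, $a^x$ and $t^x$ lie in $N$ for all $x\in X^{\pm1}$, and $N$ is normal. Setting $a=t=1$ leaves the presentation $\langle X\mid\mathcal R\rangle$.
\end{proof}

\subsection{Nilpotent quotients}\label{S:nilpotent}

\begin{prop}\label{P:rtfn}
The group $G$ is residually torsion-free nilpotent.
\end{prop}
\begin{proof}
Let $Z=X\sqcup\{z_j: j\in J\}$, where the $z_j$ are new letters, and let $H=F(\{a,y\}\sqcup Z)$. In $H$ put
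$$W_j=\prod_{l=1}^Lg_{j,l}\,z_j\,g_{j,l}^{-1},$$
where we now write $g_{j,l}=(ya)^{n_{j,l}}$ for even $l$. Then $G$ has the presentation with generators $\{a,y,t\}\sqcup Z$ and relators
\begin{equation}\label{E:big}
t^{-1}ata^{-1}y^{-1},\qquad [a_{q_j},t]\,z_j^{-1},\qquad [a_{p_j},t]\,e_jW_j\qquad(j\in J),
\end{equation}
as one sees by eliminating $y$ and the $z_j$. Deleting the letters of $Z$ turns these relators into those of \eqref{E:base}. The family \eqref{E:big} tends to $1$, because $[a_i,t]\in\gamma_{i+2}F(a,y,t)$, the $e_j$ tend to $1$, and every monomial of $W_j-1$ contains $\mathbf z_j$.

The relations \eqref{E:big} can be rewritten as
\begin{align*}
a^t&=ya, & a_{p_j}^t&=a_{p_j}W_j^{-1}e_j^{-1} &&\text{if $e_j$ does not involve $t$,}\\
a_{q_j}^t&=a_{q_j}z_j, & (a_{p_j}x^{-1})^t&=a_{p_j}W_j^{-1}x^{-1} &&\text{if $e_j=[t,x]$.}
\end{align*}
Thus they read $h_i^t=k_i$ for $i\in I\cup\{0\}$, where $h_i,k_i\in H$. The retraction $H\to V$ that deletes $Z$ sends $h_i$ to $a_i$ and $k_i$ to $\alpha(a_i)$. So both $(h_i)$ and $(k_i)$ freely generate subgroups of $H$, and $G$ is an HNN-extension of $H$. The map $G\to B_I$ sends $\langle h_i\rangle$ isomorphically onto $C_I$. By Lemma \ref{L:free}, its kernel is free, hence residually nilpotent. Proposition \ref{P:base} and Theorem \ref{T:insertion} now give the result.
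\end{proof}

\subsection{Automorphisms of the kernel}
Let $F=F(a,t)$, with derived subgroups $F'$ and $F''$, and let $\mathcal K$ be the kernel of $\iota\colon F\to N$. As $e_1=1$, the relator $R_1$ is a non-trivial element of $\mathcal K$.

\begin{lem}\label{L:inner}
An automorphism $\psi$ of $F$ with $\psi(\mathcal K)=\mathcal K$ is inner.
\end{lem}
\begin{proof}
The group $F'/F''$ is a free module of rank one over $\Z[F/F']=\Z[a^{\pm1},t^{\pm1}]$, generated by the commutator $y=[t,a^{-1}]$. The class of $c_1=[[a,y],t]$ is $(1-a)(t-1)y$, and $c_i\in F''$ for $i\geqslant2$. Since $G$ maps to $B_I$, the group $\mathcal K$ lies in the normal closure of the $c_i$. It also contains a conjugate of $R_1$ that is congruent to $c_1$ modulo $F''$. Therefore the annihilator of the module $F'/\mathcal KF''$ is the ideal generated by $(a-1)(t-1)$.

The automorphism induced by $\psi$ on $\Z[a^{\pm1},t^{\pm1}]$ preserves this ideal. By unique factorisation it permutes the prime ideals $(a-1)$ and $(t-1)$. So $\psi$ acts on $F/F'$ by a permutation of $\{a^{\pm1},t^{\pm1}\}$. By Nielsen's theorem \cite[Proposition I.4.5]{LS}, an automorphism of $F$ that acts trivially on $F/F'$ is inner. We may thus assume that $\psi$ itself permutes $\{a^{\pm1},t^{\pm1}\}$, and we show that $\psi$ is then the identity.

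The word $\psi(R_1)$ is reduced and trivial in $G$. Let $w$ be a subword of it as in Lemma \ref{L:greendlinger}, and write $w=\psi(w_0)$ for a subword $w_0$ of $R_1$. By (a), the word $w$ contains a power of $a$ of length greater than $M_1$, while all powers of $t$ in $R_1$ have length at most $M_1$. So $\psi(a)=a^{\pm1}$. Hence $w$ and $w_0$ have complete blocks of the same lengths in the same positions, and there are more than two of these. By (b) and (c), the occurrence of $w$ in $R_j^{\pm1}$ is the occurrence of $w_0$ in $R_1$. So $w=w_0$. As $w_0$ involves both $a$ and $t$, the automorphism $\psi$ is the identity.
\end{proof}

\begin{prop}\label{P:aut}
The conjugation map $G\to\Aut(N)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\varphi\in\Aut(N)$. The homomorphism $\theta=\varphi\iota$ has kernel $\mathcal K\neq1$ and image $N$, and $\chi(N)=\Z^2$. By Proposition \ref{P:nielsen}, $\varphi\iota$ is conjugate in $G$ to $\iota\psi$ for some $\psi\in\Aut(F)$. Comparing kernels gives $\psi(\mathcal K)=\mathcal K$, so $\psi$ is inner by Lemma \ref{L:inner}. Thus $\varphi$ is conjugation by an element of $G$.

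Now let $g$ be a word that commutes with $a$ and $t$ in $G$. It already does so in a group $G_0$ given by a finite part of the presentation. The group $G_0$ is a finitely presented $C'(1/6)$-group without proper powers among its relators. So it is torsion-free and hyperbolic, and the centralisers of its non-trivial elements are cyclic. But $\langle a,t\rangle\leq G_0$ maps onto $\Z^2$. Hence $g$ is trivial in $G_0$, and so in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Combine Propositions \ref{P:quotient}, \ref{P:rtfn} and \ref{P:aut}. The presentation of $G$ has $|X|+2$ generators and $|J|=4|X|+|\mathcal R|+1$ relators.
\end{proof}

\subsection{Kernels that are not locally indicable}
We use the non-trivial perfect left-orderable group $P=\langle X_0\mid\mathcal R_0\rangle$ of \cite[Proposition 4.1]{Ste}. Its presentation is finite and satisfies $C'(1/6)$, and its relators have length greater than $6$.

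\begin{proof}[Proof of Proposition \ref{P:nli}]
Take $X$ finite, and take $\mathcal R$ finite if $Q$ is finitely presented. Add the letters of $X_0$ to the list $(e_j)$ of Section \ref{S:presentation}, and form the words $R_j$ as before, over the alphabet $\{a,t\}\cup X\cup X_0$. Let
$$G=\langle a,t,X,X_0\mid \mathcal R_0,\ R_j\ (j\in J)\rangle,\qquad N=\langle a,t\rangle.$$
Each $R_j$ contains at most one letter of $X_0^{\pm1}$. So a common subword of $R_j^{\pm1}$ and a relator of $P$ has length at most $1$, and the presentation satisfies $C'(1/6)$. As in Proposition \ref{P:quotient}, all $e_j$ lie in $N$. Hence $X_0\subseteq N$, the subgroup $N$ is normal, and $G/N\cong Q$.

The rewriting in the proof of Proposition \ref{P:rtfn} exhibits $G$ as an HNN-extension of $H*P$, and the kernel $K$ of $G\to B_I$ meets the associated subgroups trivially. In particular $P$ embeds in $N$, so $N$ is not locally indicable. Free products of left-orderable groups are left-orderable, see \cite{DS}. So $H*P$ is left-orderable, and then so is $K$ by Lemma \ref{L:free}. As $B_I$ is left-orderable too, the extension $G$ is left-orderable.
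\end{proof}

\end{document}
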